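# A Short Analysis of Adaptive-Binary Dynamization

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Dynamization* supports insertions into a static data structure by keeping the items in several static components and occasionally merging them. In *Min-Sum Dynamization* one pays for the weight of every component built and, at every time step, for the number of components in use. Mathieu, Rajaraman, Young and Yousefi proved that their online algorithm Adaptive-Binary has competitive ratio $\Theta(\log^* m)$ on inputs with $m$ non-empty insertions. Their upper bound rests on a random walk in a merge forest. We replace the walk by a short counting argument. The merges that matter fall into about $\log^* m$ blocks, and in each block the small merged sets have small total weight while the large ones are disjoint. The same blocks give the lower bound. The proof is self-contained and places the ratio between $\frac14\log^* m$ and $3\log^* m+9$ for every $m\ge 1$.

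## 1 Introduction

### 1.1 Background

A data structure that cannot be modified can still hold a growing set. One spreads the items over several copies of the structure, called *components*, and answers a query by consulting each copy. Merging components makes later queries cheaper but requires a rebuild. The binary transform of Bentley and Saxe [1, 2] balances these two costs in the worst case, and log-structured merge trees [6] apply the same principle to external storage.

Mathieu, Staelin, Young and Yousefi [5] studied merge policies by competitive analysis in a stack model. For the sum of merge and read costs, they obtained a constant ratio on read-heavy inputs. Mathieu, Rajaraman, Young and Yousefi [4] then formulated Min-Sum Dynamization and showed that a weighted variant of the binary transform, Adaptive-Binary, has ratio $\Theta(\log^* m)$ with no restriction on the input. That theorem is our subject. (Their paper also treats a separate problem, $k$-Component Dynamization, which we do not consider.) We know of no earlier proof of the theorem other than theirs. The recent work of Wang, Lu and Chen [7] on dynamization concerns worst-case tradeoffs for different query types.

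### 1.2 Problem definitions

We use the model of [4].

**Definitions 1.1.**

- An *input* consists of disjoint sets $I_1,\dots,I_n$, some possibly empty, revealed at times $1,\dots,n$. Every item $x$ has a weight $\mathrm{wt}(x)\ge 0$, and $\mathrm{wt}(S)$ is the total weight of a set $S$. Put $U_t=I_1\cup\dots\cup I_t$.
- A *solution* specifies, for each $t$, a *cover* $\mathcal C_t$: a collection of sets, the *components*, with union $U_t$. Put $\mathcal C_0=\emptyset$.
- The solution has *build cost* $\sum_t\sum_{S\in\mathcal C_t\setminus\mathcal C_{t-1}}\mathrm{wt}(S)$ and *query cost* $\sum_t|\mathcal C_t|$. Its *cost* is their sum, and $\mathrm{OPT}$ is the least cost of any solution.
- An *online* algorithm chooses $\mathcal C_t$ knowing only $I_1,\dots,I_t$. Its *competitive ratio* $c^*(m)$ is the supremum of its cost divided by $\mathrm{OPT}$, over inputs in which $m$ of the sets are non-empty.

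**Definitions 1.2.** Let $\tau_0=1$ and $\tau_{r+1}=2^{\tau_r}$. The *iterated logarithm* $\log^* m$ is the least $r$ with $\tau_r\ge m$. The *blocks* are the sets
$$B_k=\{k,\,k+1,\,\dots,\,2^k-1\}\qquad\text{for } k=0,1,2,4,16,\dots,$$
that is, for $k=0,\tau_0,\tau_1,\dots$. The first $r+1$ blocks partition $\{0,\dots,\tau_r-1\}$.

### 1.3 Statement of results

**Theorem 2.1** (Section 2). *For every $m\ge1$, the competitive ratio of Adaptive-Binary satisfies $\frac14\log^* m\le c^*(m)\le 3\log^* m+9$. In particular, it is $\Theta(\log^* m)$.*

*The upper bound.* The algorithm's merges are charged to the components of an optimal solution, and the difficulty is to bound the charge to one such component. In [4, §2.1] the charging times are classified as non-dominant, uncongested or congested. The congested times are arranged in a forest, through which one takes a random walk. A tail bound for each step gives a positive drift in the iterated logarithm of the congestion, and Wald's equation then bounds the expected length of the walk.

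Lemma 2.3 replaces this whole analysis. After a telescoping sum disposes of the light charges, we number the remaining times backwards. The times numbered by any one block then charge the optimal component at most its own cost.

*The lower bound.* We run the algorithm in reverse, repeatedly cutting a heaviest piece into smaller ones. Every block of cuts costs at least the total weight of the input.

*Earlier ideas used.* The reduction in Lemma 2.2, the charging scheme, and the use of inequality (3) in a telescoping sum come from [4]. So does the hard input, which is essentially their merge tree read from the root down. We shorten its analysis and extend it to every $m$. Grouping integers into tower-sized blocks is the device of Hopcroft and Ullman's analysis of set merging [3]. Everything we use is proved below.

The proof in [4] also yields two refinements of the upper bound. Appendix A recovers both.

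## 2 Min-Sum Dynamization (Theorem 2.1)

**Theorem 2.1.** *For every $m\ge1$, the competitive ratio of Adaptive-Binary (Figure 1) satisfies*

*(i) $c^*(m)\le 3\log^* m+9$, and*

*(ii) $c^*(m)\ge\frac14\log^* m$.*

The *capacity* $\mu(t)$ of time $t$ is the largest power of two dividing $t$.

> **algorithm Adaptive-Binary**
>
> Start with no components. At each time $t=1,\dots,n$:
>
> 1. Make $I_t$ a component, unless it is empty.
> 2. Replace the components of weight at most $\mu(t)$, if there are any, by their union.
>
> **Figure 1.** The algorithm of [4]. Line 2 changes nothing unless at least two components qualify.

### 2.1 Part (i): the ratio is at most $3\log^* m+9$

Consider an input with $m$ non-empty sets. Let $\mathcal C_t$ be the algorithm's cover after step $t$. Let $S_t$ be the union formed in Line 2 of that step, with $S_t=\emptyset$ if no component qualifies. The components of $\mathcal C_t$ are disjoint, and each one other than $S_t$ weighs more than $\mu(t)$. Over time, the component holding a given item can only grow.

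**Lemma 2.2.** *The algorithm's cost is at most $3\,\mathrm{OPT}+3\sum_t\mathrm{wt}(S_t)$.*

*Proof.* Regard each non-empty $I_t$ as made in Line 1, and each non-empty $S_t$ as made in Line 2, even if $S_t$ was already a component. The build cost is at most the total weight made, $M=\sum_t(\mathrm{wt}(I_t)+\mathrm{wt}(S_t))$.

The query cost at time $t$ counts $S_t$, if it is non-empty, and the components that Line 2 passes over. The sets $S_t$ contribute at most $n'$ in this way, where $n'$ is the number of times with $U_t\ne\emptyset$.

A set $S$, once made, is passed over at some $\ell\ge0$ consecutive times, until Line 2 takes it or the input ends. These times all have capacity less than $\mathrm{wt}(S)$. If $\ell\ge1$, one of them is a multiple of the power of two in $(\ell/2,\ell]$. Hence $\ell\le2\,\mathrm{wt}(S)$, and the query cost is at most $n'+2M$.

The total cost is thus at most $n'+3M$. Every solution has query cost at least $n'$ and build cost at least $\sum_t\mathrm{wt}(I_t)$, so the lemma follows. ∎

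*Charging scheme.* Fix an optimal solution $\mathcal C^*$. An *occurrence* is a set $X$ together with a maximal interval $[a,b]$ of times at which $X\in\mathcal C^*_t$. It satisfies $X\subseteq U_a$ and contributes $\mathrm{wt}(X)+(b-a+1)$ to $\mathrm{OPT}$. At each time $t\in[a,b]$, *charge* $\mathrm{wt}(S_t\cap X)$ to this occurrence. Since $\mathcal C^*_t$ covers $S_t$, the charges add up to at least $\sum_t\mathrm{wt}(S_t)$.

**Lemma 2.3.** *Let $X\subseteq U_a$ have weight $W$, and let $[a,b]$ consist of $L$ time steps. Then*
$$\sum_{t=a}^b\mathrm{wt}(S_t\cap X)\;\le\;(\log^* m+2)(W+L).$$

*Proof.* Put $X_t=S_t\cap X$, and call $t\in[a,b]$ *active* if $X_t\neq\emptyset$. Any two active times $t<u$ satisfy
$$X_t\cap X_u\ne\emptyset\ \Longrightarrow\ \mathrm{wt}(X_t)\le\mu(u),\tag{1}$$
$$X_t\cap X_u=\emptyset\ \Longrightarrow\ \mu(t)<\mu(u).\tag{2}$$
To see this, take $x\in X_u$, choosing it in $X_t$ if possible. As $x\in U_a$, it lies in some $K\in\mathcal C_t$. The component of $x$ only grows, and Line 2 takes it at time $u$, so $\mathrm{wt}(K)\le\mu(u)$. In case (1) we have $K=S_t\supseteq X_t$. In case (2) we have $K\ne S_t$, so $\mathrm{wt}(K)>\mu(t)$.

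Also, $t$ and $u$ are both multiples of the smaller of their capacities, so
$$\min\{\mu(t),\mu(u)\}\le u-t.\tag{3}$$

The last active time, if any, charges at most $W$. Call every other active time $t$ *light* if $\mathrm{wt}(X_t)\le\mu(t)$, and *heavy* otherwise.

*Light times charge at most $L$ in total.* Let $t$ be light, and let $u$ be the next active time. Whichever of (1) and (2) applies, $\mathrm{wt}(X_t)\le\mu(u)$. So $\mathrm{wt}(X_t)\le u-t$ by (3). These gaps sum to at most $L$.

*Heavy times have increasing capacities.* Let $t$ be heavy, and let $u$ be any later active time (there is at least one). Whichever of (1) and (2) applies, $\mu(t)<\mu(u)$. By (3), also $\mu(t)\le L$. List the heavy times *latest first* as $t_0>t_1>\cdots$. Capacities are powers of two, so
$$\mu(t_i)\le L/2^i.\tag{4}$$

At a heavy time $\mathrm{wt}(S_t)>\mu(t)$, so Line 2 unites at least two components and reduces their number. Line 1 adds only $m$ components, so there are at most $m$ heavy times. Their indices $i$ therefore lie in the first $\log^* m+1$ blocks.

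*Each block charges at most $W+L$.* Consider the sets $X_{t_i}$ with $i\in B_k$. There are at most $2^k$ of them, so those of weight at most $L/2^k$ have total weight at most $L$. The others are pairwise disjoint: if two of them met, then by (1) and (4) the earlier one would weigh at most $L/2^k$. As disjoint subsets of $X$, they have total weight at most $W$.

Altogether the charge is at most $W+L+(\log^* m+1)(W+L)$. ∎

Summing Lemma 2.3 over the occurrences gives $\sum_t\mathrm{wt}(S_t)\le(\log^* m+2)\,\mathrm{OPT}$. With Lemma 2.2, this proves Part (i).

### 2.2 Part (ii): the ratio is at least $\frac14\log^* m$

The ratio is always at least 1, so we may assume $m\ge3$.

**Lemma 2.4.** *For each $m\ge3$ there is an input, of some length $n$ and with exactly $m$ non-empty sets, on which Adaptive-Binary pays at least $n\log^* m$ while $\mathrm{OPT}\le4n$.*

*Proof.* Let $s=\lfloor\log_2m\rfloor$ and $n=2^{2s+1}$. Then $2^s\le m<n/2^s$ and $m^2<2n$.

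*The input.* Start with a single piece of weight $n$. For $i=1,\dots,s$, perform *cut $i$*: take a heaviest piece, call its weight $w_i$, and cut it into pieces of weight $n/2^i$. Every piece present before the cut weighs $n/2^j$ for some $j<i$. So the cut is possible, it makes at least two pieces, and these are strictly lighter than all the others.

Let $P_i$ be the multiset of weights after $i$ cuts. Its members sum to $n$ and are at least $n/2^i$, so $|P_i|\le2^i$.

At times $1,\dots,m$ insert one item each, first using the weights in $P_s$ and then padding with weight zero. All remaining insertions, through time $n$, are empty.

*The algorithm undoes the cuts.* Follow the multiset of positive component weights, on which the zero-weight items have no effect. Since $\mu(t)\le t$, no component of weight at least $n/2^i$ is merged before time $n/2^i$. In particular, the multiset is $P_s$ just before time $n/2^s$.

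Suppose it is $P_i$ just before time $n/2^i$, where $i\ge1$. That time has capacity $n/2^i$, so the positive weights merged are exactly those made by cut $i$. The algorithm pays $w_i$, and the multiset becomes $P_{i-1}$. It stays so until time $n/2^{i-1}$. By induction, the algorithm pays build cost at least $\sum_{i=1}^s w_i$ after time $m$.

*Each block costs at least $n$.* Suppose $B_k\subseteq\{1,\dots,s\}$. Before cut $k$ there are at most $2^{k-1}\le2^k-k=|B_k|$ pieces, each heavier than any piece made later. All of them are therefore cut during the block, and $\sum_{i\in B_k}w_i\ge n$.

*Competitive ratio.* Let $r=\log^* m-2\ge0$. From $2^{\tau_r}=\tau_{r+1}<m<2^{s+1}$ we get $\tau_r\le s$. The previous paragraph thus applies to the $r$ blocks that partition $\{1,\dots,\tau_r-1\}$. The algorithm also pays at least $n$ for builds through time $m$, and at least $n$ for queries. Its cost is at least $(r+2)n=n\log^* m$.

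Another solution keeps the items in singletons before time $m$ and uses the one component $U_m$ from time $m$ on. Its build cost is at most $2n$, and its query cost is at most $m^2/2+n\le2n$. ∎

This proves Part (ii) and completes the proof of Theorem 2.1.

## 3 Concluding remarks

The two bounds have a common cause. A block of heavy merges can charge an optimal component at most its own cost, and on the hard input each complete block of cuts rebuilds all of the weight. The iterated logarithm counts the blocks.

### 3.1 Open problems

- Mathieu et al. [4] ask whether some online algorithm for Min-Sum Dynamization has a constant ratio. Part (ii) concerns only Adaptive-Binary and does not settle this.
- We have not optimized the constants $\frac14$ and $3$. Does $c^*(m)/\log^* m$ converge for Adaptive-Binary, and if so, to what?

## A Deferred proofs

The analysis in [4, §2.1] shows slightly more than the theorem states. The iterated logarithm need multiply only the optimal build cost, and $m$ can be replaced by the largest number of components merged in one step. Both refinements follow by doubling the blocks. Theorem 2.1 does not depend on this appendix.

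**Lemma A.1.** *Suppose Line 2 never takes more than $\Delta\ge1$ components at once. If some solution has build cost $\beta$ and query cost $q$, then Adaptive-Binary pays at most $(3\log^*\Delta+9)\beta+19q$.*

*Proof.* In the proof of Lemma 2.3, replace $B_k$ by $\{2k,\dots,2^{k+1}-1\}$ and the threshold $L/2^k$ by $L/4^k$. By (1) and (4), the sets above the threshold are again disjoint. Those at or below it have total weight at most $2^{k+1}L/4^k=2L/2^k$. So the first $\log^*\Delta+1$ doubled blocks charge at most $(\log^*\Delta+1)W+4L$.

These blocks contain every index below $2\Delta$. For the remaining indices, (4) gives $\mathrm{wt}(X_{t_i})\le\Delta\,\mu(t_i)\le\Delta L/2^i$, and these bounds sum to at most $2\Delta L/4^\Delta\le L$. Including the light times and the last active time, the total charge is at most $(\log^*\Delta+2)W+6L$.

Summing over the occurrences in the given solution yields $\sum_t\mathrm{wt}(S_t)\le(\log^*\Delta+2)\beta+6q$. The proof of Lemma 2.2 bounds the algorithm's cost by $n'+3M\le q+3\beta+3\sum_t\mathrm{wt}(S_t)$, which gives the claim. ∎
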